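\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Vt}{\operatorname{Vert}}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}

\begin{document}

\title{Orbits of points and hyperplanes under the classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the equivariant Chow class of the $GL_{r+1}$-orbit closure of every configuration of points and hyperplanes in $\mb{P}^r$. We do the same for every point configuration under the symplectic, orthogonal and special orthogonal groups, the last two in characteristic different from $2$. The class is a sum of determinants over the vertices of a polyhedron built from the matroid of the configuration and the nonzero minors of its Gram matrix. For points under $GL_{r+1}$ it specializes to the formula of Lee, Patel, Spink and Tseng. As an application we obtain the classes of all orbit closures of configurations of lines in $\mb{P}^3$.

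The range of dimensions is optimal: for subspaces other than points and hyperplanes, the class is not determined by the dimensions of sums and intersections. We also show that, unlike the formula for points, ours has no refinement to $K$-theory in terms of the same data.
\end{abstract}

\maketitle

\section{Introduction}
A configuration of linear subspaces of $\mb{P}^r$ has an orbit closure in a product of Grassmannians. The equivariant Chow class of this closure is the universal formula for the locus where a configuration moving in a projective bundle is equivalent to the given one, or to a degeneration of it. When all the subspaces are points, the class depends only on their matroid. Li \cite{Li} computed it non-equivariantly. Lee, Patel, Spink and Tseng \cite[Theorem 1]{LPST} showed that for $n$ points with connected matroid the equivariant class is
\begin{equation}\label{lpst}
\sum_{\sigma\in S_n}\frac{\prod_{i\notin B(\sigma)}F(z_i)}{(z_{\sigma(2)}-z_{\sigma(1)})\cdots(z_{\sigma(n)}-z_{\sigma(n-1)})},
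\end{equation}
where $B(\sigma)$ is the first basis in the order $\sigma$ and $F$ is the Leray relation of $\mb{P}^r$. In characteristic zero, Berget and Fink \cite{BF} refined this to equivariant $K$-theory.

In this paper we extend \eqref{lpst} to the setting of classical invariant theory: $GL(V)$ acting on vectors and covectors, and $Sp(V)$, $O(V)$ and $SO(V)$ acting on vectors. No genericity assumption is made on the configuration.

The new difficulty comes from the pairings. The closure of the $GL(V)$-orbit of a tuple of vectors is a linear space, and its limits under general rescalings of the vectors are coordinate subspaces. Once there are pairings, the orbit is defined by quadrics. These may have excess components at the boundary, and the limits may be reducible and nonreduced. Our argument has two parts. The first uses toric localization to reduce the problem to these limits. The second brings the Gram matrix to a normal form and degenerates its pivots one at a time. A dimension estimate shows that the resulting cycle does not depend on the rates at which the pivots vanish.

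The results have the following features.
\begin{enumerate}
\item One formula covers $GL(V)$, $Sp(V)$ and $O(V)$ (Theorem \ref{main}). Each local term is an alternating sum over the Weyl group, and the same function $\Theta_l$ supplies its entries in all types.
\item Through exceptional isomorphisms the formula reaches other configurations. The case of $SO_6$ gives all orbits of lines in $\mb{P}^3$ (Theorem \ref{so}).
\item For points and hyperplanes, the class is determined by the dimensions of the subspaces obtained from them by sums and intersections. One would like such a statement for arbitrary subspaces. We show that it is false in every other dimension (Theorem \ref{range}).
\item The $K$-theory class of an orbit closure of points and hyperplanes is not determined by the data in our formula (Theorem \ref{ktheory}).
\end{enumerate}
We do not treat orthogonal groups in characteristic $2$. Apart from lines in $\mb{P}^3$, we give no formula for subspaces of intermediate dimension.

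\subsection{Relation to Previous Work}
Besides \cite{Li,LPST,BF}, orbits of point configurations have been studied through torus orbits in the Grassmannian \cite{FS,BEST}. Larson and Stapledon \cite{LS} recently proved that the resulting Schur coefficients are nonnegative for all matroids. These results concern points under the general linear group. (The formula \eqref{lpst} also applies to the generalized matrix orbits of \cite{LPST}, which we do not consider.) The toric localization in Section \ref{sweep} is the method of \cite{FS,BF,BEST}, combined with the toric degenerations of \cite{KSZ}.

The degrees of the orthogonal groups and of the Stiefel manifolds were computed by representation theory in \cite{BBBKR,BG}. These degrees are specializations of our local terms, and the pattern of exponents in our orthogonal determinant is already visible in \cite{BG}. Terpereau \cite{Ter} studied limits of orbits of the classical groups through invariant Hilbert schemes, mainly in small rank. Casabella and Sammartano \cite{CS} study the variety of orthogonal frames, whose principal component is one of our orbit closures. The elimination in Section \ref{degen} is the usual one behind complete collineations and complete quadrics, and the limits we find are sums of collapsings of homogeneous bundles in the sense of Kempf \cite{Kempf}.

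\section{Definitions}
Fix an algebraically closed field $K$, a vector space $V$ of dimension $N=r+1$, and a finite set $E$.

\subsection{Configurations}
We consider three cases.
\begin{itemize}
\item[(GL)] $G=GL(V)$ and $E=E_+\sqcup E_-$. Put $V_i=V$ for $i\in E_+$ and $V_i=V^\vee$ for $i\in E_-$.
\item[(Sp)] $G=Sp(V)$ for a nondegenerate alternating form, and $V_i=V$ for all $i$.
\item[(O)] $G=O(V)$ for a nondegenerate symmetric form, $\operatorname{char}K\neq2$, and $V_i=V$ for all $i$.
\end{itemize}
A \emph{configuration} is a tuple $x=(x_i)$ of nonzero vectors in $\bV=\prod_{i\in E}V_i$. The torus $T=(K^\times)^E$ rescales the vectors, and we set $X=\ol{GTx}\subset\bV$.

The \emph{Gram matrix} $\beta=(\langle x_i,x_j\rangle)$ is indexed by $E_+\times E_-$ in case (GL) and by $E\times E$ otherwise. A tuple is \emph{isotropic} if its Gram matrix vanishes. Let $M$ be the matroid of $x$ and $d$ its rank. In case (GL), linear independence is tested separately on vectors and on covectors. Thus $M$ is a direct sum, $d=d_++d_-$, and each basis splits as $B=B_+\sqcup B_-$. Put
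\[
s=d-N\ \text{ in case (GL)},\qquad s=2d-N\ \text{ otherwise}.
\]
Elementary linear algebra gives $\rk\beta\ge s$.

\subsection{The polyhedron of a configuration}
For $I\subset E$ write $e_I=\sum_{i\in I}e_i\in\mb{Z}^E$. Let $P_M$ be the convex hull of the $e_B$ for bases $B$ of $M$. Let $P_l$ be the convex hull of the $e_I+e_J$ such that the $l\times l$ minor of $\beta$ with rows $I$ and columns $J$ is nonzero. Let $\Gamma$ be the cone generated by the $e_i+e_j$ with $\beta_{ij}\ne0$.

\begin{Def}
The \emph{polyhedron of $x$} is the Minkowski sum
\[
P=P_M+\sum_{1\le l\le s}P_l+\Gamma .
\]
The \emph{lattice of $x$} is the subgroup $\Lambda\subset\mb{Z}^E$ generated by the $e_i+e_j$ with $\beta_{ij}\ne 0$ and the differences $e_B-e_{B'}$ of bases.
\end{Def}

The polyhedron $P$ is full-dimensional in a translate of $\Lambda_{\mb{R}}$. A vertex $v$ of $P$ is uniquely a sum of vertices of the summands, so it determines a basis $B$ and vectors $e_{I_l}+e_{J_l}$ for $1\le l\le s$. In case (GL) we take $I_l\subset E_+$ and $J_l\subset E_-$. In the other cases the pair $I_l,J_l$ is determined up to order (Lemma \ref{normal}), and we choose an order.

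With variables $z=(z_i)_{i\in E}$, define the rational function
\[
\varepsilon_v=\int_{\mb{R}_{\ge0}(P-v)}\exp(-\langle z,\xi\rangle)\,d\xi ,
\]
where the measure gives $\Lambda$ covolume one. To compute it, subdivide the normal cone of $v$ into cones $\{\xi_1\ge0,\ldots,\xi_k\ge0\}$ with $\xi_1,\ldots,\xi_k$ a basis of $\Lambda$. Then (see \cite{Brion})
\begin{equation}\label{ev}
\varepsilon_v=\sum_{\text{cones}}\frac1{\langle z,\xi_1\rangle\cdots\langle z,\xi_k\rangle}.
\end{equation}

\subsection{Equivariant Chow rings}
We use the equivariant intersection theory of \cite{EG,EGb}. Let $T_G\subset G$ be a maximal torus, of dimension $h$. In case (GL), $h=N$ and the weights of $V$ are $t_1,\ldots,t_N$. Otherwise $h=\lfloor N/2\rfloor$ and the weights are $\pm t_1,\ldots,\pm t_h$, together with $0$ if $N$ is odd. Put $F_i(z)=\prod_\mu(z+\mu)$, where $\mu$ runs over the weights of $V_i$.

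We compute classes in $A^\bullet_{T_G\times T}(\bV)=\mb{Z}[t,z]$. The class of an invariant linear subspace is the product of the weights of the quotient. Substituting the hyperplane classes $H_i$ for the $z_i$ in $[X]$ gives the class of the orbit closure of $x$ in
\[
A^\bullet_{T_G}\Big(\prod\mb{P}(V_i)\Big)=\mb{Z}[t,H]/(F_i(H_i)).
\]
This determines the $G$-equivariant class, integrally in cases (GL) and (Sp) and up to torsion in case (O).

\subsection{The local terms}
Let $W$ be the symmetric group $S_N$ in case (GL), and the group of signed permutations of $t_1,\ldots,t_h$ otherwise. Let $\Delta$ be the product of the negative roots of $G$. It is $\prod_{a<b}(t_b-t_a)$ in case (GL). Otherwise it is $\prod_{a<b}(t_a^2-t_b^2)$, multiplied by $\prod_a(-2t_a)$ in case (Sp) and by $\prod_a(-t_a)$ in case (O) with $N$ odd. For rational functions $f_1,\ldots,f_h$ of a variable $u$, put
\[
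\Alt(f_1,\ldots,f_h)=\sum_{\omega\in W}\omega\left(\frac{f_1(t_1)\cdots f_h(t_h)}{\Delta}\right).
\]
This equals $\det(f_a(t_b))/\Delta$ in case (GL). Otherwise it equals $\det(f_a(t_b)\pm f_a(-t_b))/\Delta$, with the plus sign exactly in case (O) with $N$ even.

For $S\subset E$ put $\Pi_S(u)=\prod_{i\in S}(z_i+u)$. For a vertex $v$ of $P$ and $1\le l\le s$, put
\[
\Theta_l(u)=\frac1{\prod_{i\in I_l}(u+z_i)}-\frac1{\prod_{j\in J_l}(u-z_j)} .
\]

\begin{Def}\label{phidef}
If $s\le0$, set
\[
\Phi_v=\frac{\prod_{(i,j)}(z_i+z_j)}{\prod_{i\in B}F_i(z_i)}.
\]
Here $(i,j)$ runs over $B_+\times B_-$ in case (GL), over $i<j$ in $B$ in case (Sp), and over $i\le j$ in $B$ in case (O). If $s>0$, set
\begin{align*}
\text{(GL)}\quad\Phi_v&=\Alt\Big(\tfrac{1}{\Pi_{B_+}(u)},\ldots,\tfrac{u^{N-d_--1}}{\Pi_{B_+}(u)},\ \Theta_s,\Theta_{s-1},\ldots,\Theta_1,\ \tfrac{(-u)^{N-d_+-1}}{\Pi_{B_-}(-u)},\ldots,\tfrac1{\Pi_{B_-}(-u)}\Big),\\
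\text{(Sp)}\quad\Phi_v&=2^{-s/2}\Alt\Big(\tfrac{1}{\Pi_{B}(u)},\ldots,\tfrac{u^{N-d-1}}{\Pi_{B}(u)},\ \Theta_s,\Theta_{s-2},\ldots,\Theta_2\Big),\\
\text{(O)}\quad\Phi_v&=\kappa\Alt\Big(\tfrac{1}{\Pi_{B}(u)},\ldots,\tfrac{u^{N-d-1}}{\Pi_{B}(u)},\ \Theta_{s-1},\Theta_{s-3},\ldots\Big).
\end{align*}
In the last line the indices run through positive values, and $\kappa$ is $2$ for $N$ odd and $1$ for $N$ even. The lists of powers of $u$ are consecutive and may be empty.
\end{Def}

Exchanging $I_l$ and $J_l$ replaces $\Theta_l(u)$ by $(-1)^{l+1}\Theta_l(-u)$. In cases (Sp) and (O) this does not change $\Phi_v$.

\section{Statement of results, extended example, and high level outline}

Our first result computes all the classes $[X]$.

\begin{Main}\label{main}
In each of the cases (GL), (Sp) and (O), and for every configuration $x$,
\[
[X]=\prod_{i\in E}F_i(z_i)\sum_{v\in\Vt(P)}\varepsilon_v\,\Phi_v .
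\]
In particular the right side is a polynomial, and its value at $z_i=H_i$ is the equivariant class of the $G$-orbit closure of $x$ in $\prod\mb{P}(V_i)$. This class depends only on the matroid of $x$ and on which minors of its Gram matrix vanish.
\end{Main}

Suppose $E_-=\varnothing$ in case (GL). Then $s\le0$, $P=P_M$ and $\Phi_v=1/\prod_{i\in B}F_i(z_i)$. If $M$ is connected, applying \eqref{ev} with the Weyl chambers as cones gives \eqref{lpst}.

In case (O) the variety $X$ can have two components. The next theorem separates them.

\begin{Main}\label{so}
In case (O), let $X^+=\ol{SO(V)Tx}$. If $X^+\ne X$, then
\[
[X^+]=\prod_{i\in E}F_i(z_i)\sum_{v\in\Vt(P)}\varepsilon_v\,\Phi_v^+,
\]
with $\Phi_v^+$ as in Definition \ref{plusdef}. Together with Theorem \ref{main}, this gives the class of every $PGL_4$-orbit closure in $\mb{G}(1,3)^n$ when $\operatorname{char}K\neq2$.
\end{Main}

The last two theorems describe the limits of formulas of this kind.

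\begin{Main}\label{range}
The equivariant class of the $GL(V)$-orbit closure of a configuration of points and hyperplanes is determined by the dimensions of the subspaces obtained from them by sums and intersections.

For each $k$ with $2\le k\le N-2$, there are two configurations of five $k$-dimensional subspaces of $V$ for which all these dimensions agree and the orbits have the same dimension, but the orbit closures have different classes, even non-equivariantly.
\end{Main}

\begin{Main}\label{ktheory}
In characteristic zero, there are two configurations of eight points and eight hyperplanes in $\mb{P}^7$ with the same matroid and the same Gram matrix whose orbit closures have different $GL_8$-equivariant $K$-theory classes.
\end{Main}

\subsection{Extended Example}
\subsubsection{Simplices}
Let $x$ consist of a basis of $V$ and its dual basis, with variables $z_1,\ldots,z_N$ and $z_1',\ldots,z_N'$. The orbit closure is the variety of simplices in $\mb{P}^r$, recorded by their vertices and facets. For $N\ge4$ the incidence equations have additional components, so they do not give the class directly.

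Here $s=N$. The vertices of $P$ correspond to permutations $\rho\in S_N$, and $I_l$ and $J_l$ are both indexed by $\rho(1),\ldots,\rho(l)$. Writing $c_i=z_i+z_i'$, Theorem \ref{main} gives
\[
[X]=\prod_{i,a}(z_i+t_a)(z_i'-t_a)\sum_{\rho\in S_N}\frac{\Alt(\Theta_N,\ldots,\Theta_1)}{c_{\rho(1)}(c_{\rho(2)}-c_{\rho(1)})\cdots(c_{\rho(N)}-c_{\rho(N-1)})}.
\]
For $N=2$ this simplifies to $(z_1+z_2')(z_2+z_1')$, as it must.

\subsubsection{Orthogonal frames}
Let $x$ consist of $n\le N$ orthonormal vectors, so that $X$ is the principal component of the variety of orthogonal frames. Now $\Lambda=2\mb{Z}^n$. Let $\Phi_\rho$ be the local term with $I_l=J_l=\{\rho(1),\ldots,\rho(l)\}$. Then
\[
[X]=2^{-n}\prod_iF_i(z_i)\sum_{\rho\in S_n}\frac{\Phi_\rho}{z_{\rho(1)}(z_{\rho(2)}-z_{\rho(1)})\cdots(z_{\rho(n)}-z_{\rho(n-1)})}.
\]
As a check on the multiplicities, take $n=4$ and $N=6$. At $z_i=1$ and $t=0$,
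\[
\Phi_\rho=\Alt\big((1+u)^{-4},(1+u)^{-3},2(1+u)^{-1}\big)=16\det\begin{pmatrix}35&10&1\\15&6&1\\1&1&1\end{pmatrix}=704 .
\]
This is the degree of the corresponding Stiefel manifold, as computed in \cite{BG}.

\subsection{High level outline}
In Section \ref{sweep} we express $[X]$ through the limits of $\ol{Gx}$ under one-parameter subgroups of $T$. In Section \ref{degen} we identify each limit with the central cycle of a standard family, which has one parameter for each pivot of the Gram matrix. The main point is that the fibers of this family do not jump in dimension. This lets us compute the central cycle by induction in Section \ref{formulas}, and Theorem \ref{main} follows. Section \ref{lines} proves Theorem \ref{so}, and Section \ref{beyond} proves Theorems \ref{range} and \ref{ktheory}.

\section{Sweeping an orbit by the torus}\label{sweep}
Let $\bV^\circ\subset\bV$ be the locally closed set of tuples of rank $d$, or of ranks $(d_+,d_-)$ in case (GL). Let $\gamma$ send a tuple in $\bV^\circ$ to its space of linear relations together with its Gram matrix. The target of $\gamma$ is a vector bundle over a Grassmannian, or over a product of two Grassmannians in case (GL). Its fibers are the pairings of the appropriate kind on the quotient by the relations.

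\begin{Lem}\label{smooth}
The map $\gamma$ is smooth and $T$-equivariant. Its nonempty fibers are the $G$-orbits, and their dimension is
\[
D=Nd-d_+d_-\ \text{ (GL)},\qquad D=Nd-\tbinom d2\ \text{ (Sp)},\qquad D=Nd-\tbinom{d+1}2\ \text{ (O)}.
\]
\end{Lem}
\begin{proof}
Locally over the Grassmannian, $\gamma$ sends an independent tuple $(y_i)_{i\in B}$ to its Gram matrix. The differential is surjective because the linear forms $\langle-,y_j\rangle$ are independent.

In cases (Sp) and (O), two independent tuples with the same Gram matrix are in one orbit by Witt's theorem. In case (GL), take linear combinations so that the Gram matrix is a partial identity matrix. The tuple then extends to a basis of $V$ and its dual basis, which gives the same conclusion.
\end{proof}

The \emph{weight} of $\xi\in\mb{Z}^E$ with respect to $w\in\mb{Z}^E$ is $\langle w,\xi\rangle$. Call $w$ \emph{generic} if distinct elements of $\{0,1,2\}^E$ have distinct weights. Write $\epsilon^w=(\epsilon^{w_i})\in T$, and let $Z_w\subset\bV$ be the flat limit of $\epsilon^w\cdot\ol{Gx}$ as $\epsilon\to0$.

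If $w_i+w_j<0$ for some nonzero $\beta_{ij}$, then $Z_w$ is empty, because the equation $\epsilon^{-w_i-w_j}\langle y_i,y_j\rangle=\beta_{ij}$ holds on the family. Every other generic $w$ attains its minimum on $P$ at a unique vertex.

\begin{Prop}\label{localize}
Suppose that for each vertex $v$ of $P$ there is a class $c_v$ with $[Z_w]=c_v$ for all generic $w$ minimized at $v$. Then $[X]=\sum_v\varepsilon_vc_v$.
\end{Prop}
\begin{proof}
On the $T$-orbit of $\gamma(x)$, the nonzero Gram entries and ratios of Pl\"ucker coordinates are multiples of characters which generate $\Lambda$. So this orbit is the torus $\ol T$ with character lattice $\Lambda$. By Lemma \ref{smooth}, $GTx=\gamma^{-1}(\ol T)$ is smooth over $\ol T$.

Take the closure of the graph of $\gamma|_{GTx}$ in $\ol T\times\mb{P}(\bV\oplus K)$. Its pullback along the faithfully flat map $T\to\ol T$ is the family of translates of the projective closure of $Gx$. It is therefore flat over $\ol T$, and defines an equivariant map from $\ol T$ to a Hilbert scheme.

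Extend this map to a smooth projective toric variety $Y$, with fan fine enough that every normal cone of $P$ is a union of its cones. Let $\mc Z\subset Y\times\bV$ be the affine part of the resulting flat family. By flatness, $\mc Z$ is the closure of the graph. Hence $\mc Z\to X$ is proper and birational.

A fixed point of $Y$ corresponds to a cone $\{\xi_1\ge0,\ldots,\xi_k\ge0\}$, and its tangent weights are the $\langle z,\xi_j\rangle$. Choose a generic $w$ whose restriction to $\Lambda$ lies in the interior of this cone. Then $\epsilon^w$ tends to the fixed point, so the fiber of $\mc Z$ there is $Z_w$. The localization formula \cite{EGb} for $Y\times\bV\to\bV$ gives
\[
[X]=\sum_{\text{cones}}\frac{[Z_w]}{\langle z,\xi_1\rangle\cdots\langle z,\xi_k\rangle}.
\]
Cones outside the normal fan of $P$ contribute zero. Group the others by vertex and apply \eqref{ev}.
\end{proof}

\section{One-parameter degenerations of orbits}\label{degen}
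Fix a generic $w$ minimized at a vertex $v$ of $P$. The weight of the entry $(i,j)$ of a Gram matrix is $w_i+w_j$, and the weight of a minor is that of $e_I+e_J$.

\subsection{Normal form}
An \emph{allowed operation} adds a multiple of $x_i$ to a vector $x_j$ of the same kind, where $w_i<w_j$.

\begin{Lem}\label{normal}
Allowed operations do not change $Z_w$. They transform $x$ into a tuple $x'$ with the following properties.
\begin{enumerate}
\item[(a)] We have $x_i'=0$ for $i\notin B$, and $(x'_i)_{i\in B}$ is independent.
\item[(b)] There is a partition $B=C_1\sqcup\cdots\sqcup C_b\sqcup R$ into \emph{blocks} $C_k=\{i_k,j_k\}$ and a remainder, such that $\langle x_i',x_j'\rangle\ne0$ exactly when $\{i,j\}$ is a block. A block is a \emph{pair} if $i_k\ne j_k$ and \emph{single} if $i_k=j_k$. Single blocks occur only in case (O).
\item[(c)] The weights $a_k=w_{i_k}+w_{j_k}$ satisfy $0<a_1<\cdots<a_b$.
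\end{enumerate}
The sets $I_l$ and $J_l$ are the rows and columns of the $l$ lightest nonzero entries of the Gram matrix of $x'$.
\end{Lem}
\begin{proof}
On $\epsilon^wx$, an allowed operation acts through a matrix over $K[[\epsilon]]$ which is the identity modulo $\epsilon$ and commutes with $G$. So it preserves the flat limit. It also preserves the ideal generated by the $l\times l$ minors of the Gram matrix, and hence the least weight of a nonzero $l\times l$ minor.

Since $B$ is the lightest basis, each $x_i$ with $i\notin B$ is a combination of lighter vectors. This gives (a).

Among the vectors not yet in a block, take the lightest nonzero entry $(i,j)$. In case (O) with $w_i<w_j$, the vector $x_i$ is isotropic by minimality. Adding a multiple of $x_i$ to $x_j$ then makes $x_j$ isotropic as well. Now make each remaining $x_k$ orthogonal to $x_i$ and $x_j$ by subtracting multiples of them. A multiple of $x_i$ is needed only if $\langle x_k,x_j\rangle\ne0$. In that case $w_k>w_i$ by minimality, so the operation is allowed. The same holds with $i$ and $j$ exchanged. Declare $\{i,j\}$ a block and continue. This gives (b), and (c) follows from the invariance of the least weight of an entry.

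The Gram matrix of $x'$ has at most one nonzero entry in each row and column. Its lightest nonzero $l\times l$ minor therefore uses its $l$ lightest nonzero entries. Since $w$ is generic, the weight of this minor determines $e_{I_l}+e_{J_l}$. In cases (Sp) and (O), the sets of rows and columns differ in at most one element, so this vector determines them up to order.
\end{proof}

Number the elements of $B$ block by block, with $i_k$ before $j_k$ and with $R$ last. In case (GL), number $B_+$ and $B_-$ separately, with $i_k\in B_+$. We may assume that $I_l$ consists of the first $l$ elements of $B$ (of $B_+$ in case (GL)), and we use this to define $I_l$ also for $l>s$. In case (GL), $J_l$ is likewise the set of the first $l$ elements of $B_-$. Since $\rk\beta\ge s$, every element numbered at most $s$ lies in a block.

\subsection{The standard family}
Put $\bV_B=\prod_{i\in B}V_i$. For $(\epsilon_1,\ldots,\epsilon_b)\in(K^\times)^b$, consider the independent tuples $y\in\bV_B$ such that
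\[
\langle y_{i_k},y_{j_k}\rangle=\epsilon_1\cdots\epsilon_k\qquad(1\le k\le b)
\]
and all pairings not given by a block vanish. Let $\mc N\subset\mb{A}^b\times\bV_B$ be the closure of this family. The torus $T$ acts transitively on $(K^\times)^b$, so $\mc N$ is flat over $(K^\times)^b$ and its fibers there are orbit closures of dimension $D$.

\begin{Prop}\label{equidim}
Every fiber of $\mc N\to\mb{A}^b$ has dimension at most $D$. If $s\le0$, the dependent isotropic tuples in $\bV_B$ form a set of dimension less than $D$.
\end{Prop}
\begin{proof}
In case (O), a constant change of coordinates turns a pair into two single blocks with equal pivots. So $\mc N$ lies in the restriction of a family with only single blocks, and we may assume that all blocks are single.

Let $K^\times$ act with weight $k$ on the vectors of $C_k$ and weight $1$ on those of $R$. This action contracts $\mc N$ to the origin. By semicontinuity of fiber dimension, it suffices to bound the fiber $\mc N_0$ over $0$. This fiber consists of isotropic tuples.

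\textbf{Step 1: a rank inequality.} Let $y\in\mc N_0$ and $1\le k\le b$. Let $m$ be the rank of the vectors $y_i$ with $i\in C_k\cup\cdots\cup C_b\cup R$. We claim that
\begin{equation}\label{rankineq}
N-m\ge k-1\ \text{ (GL)},\qquad N-2m\ge2(k-1)\ \text{ (Sp)},\qquad N-2m\ge k-1\ \text{ (O)}.
\end{equation}
Write $y$ as the limit of a $K[[\epsilon]]$-point of $\mc N$ whose generic point lies in the original family. Each $\epsilon_j$ is then a nonzero nonunit. Work over the ring $K[[\epsilon]]/(\epsilon_1\cdots\epsilon_k)$.

Choose $m$ of these vectors which are independent modulo $\epsilon$. They span a totally isotropic direct summand $L$, and $Q=L^\perp/L$ is free of rank $N-2m$. In case (GL) they span summands $L_+$ and $L_-$ annihilating each other, and $Q=L_-^\perp/L_+$ is free of rank $N-m$.

The vectors of the first $k-1$ blocks are orthogonal to the chosen ones, so their Gram matrix factors through $Q$. Its image is thus a subquotient of $Q$, and needs at most $\rk Q$ generators. On the other hand, the pivots $\epsilon_1\cdots\epsilon_j$ with $j<k$ are nonzero in our ring. So the image is a direct sum of nonzero cyclic modules, $2(k-1)$ of them in case (Sp) and $k-1$ otherwise. This proves \eqref{rankineq}.

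\textbf{Step 2: strata.} Call an index a \emph{jump} of an isotropic tuple $y$ if its vector is not in the span of the later vectors of the same kind. Let $n_1\ge\cdots\ge n_c$ be the numbers of the jumps, merging the two lists in case (GL). The isotropic tuples with given jumps form a variety of dimension
\begin{equation}\label{stratum}
\sum_{a=1}^c(\phi_a+n_a),
\end{equation}
where $\phi_a$ is $N-a$, $N-2a+1$ or $N-2a$ in cases (GL), (Sp) and (O) respectively. Indeed, $\sum\phi_a$ is the dimension of the variety of isotropic flags spanned by the tails of $y$, and $\sum n_a$ counts the coordinates of $y$ in such a flag. Note that $c\le h$ and that $\phi_a\ge0$ for $a\le h$.

Let $n_a^0$ be the list obtained when every index is a jump, so that $n_a\le n^0_a$. If $s\le0$, then $d\le h$, and \eqref{stratum} is largest exactly when every index is a jump. That stratum has dimension $D$ by Lemma \ref{smooth}. This proves both claims for $s\le0$.

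\textbf{Step 3: the count for $s>0$.} In case (GL), exactly $N-s$ indices have numbers larger than $s$. For $a>N-s$ we therefore have $n_a\le s$, so the jump lies in the block $C_k$ with $k=n_a$. Applying \eqref{rankineq} with $m\ge a$ gives $n_a\le N-a+1$. Use this bound for $a>N-s$, and $n_a\le n^0_a$ for smaller $a$. Then \eqref{stratum} is at most
\[
\tbinom N2+\tbinom{d_++1}2+\tbinom{d_-+1}2-\tbinom{s+1}2=D .
\]

In the other cases put $p=N-d$, and let $\delta=1$ in case (Sp) and $\delta=0$ in case (O). We always have $n_a\le d-a+1$. For $a>p$ this is at most $s$, so the jump lies in some block $C_k$, and $n_a\le(1+\delta)k$. Applying \eqref{rankineq} with $m\ge a$ gives $n_a\le N-2a+1+\delta$. Then \eqref{stratum} is at most
\[
\sum_{a=1}^h(2N-4a+1+2\delta)-\sum_{a=1}^p(p+\delta-a)=\tbinom{N+\delta}2-\tbinom{p+\delta}2=D.\qedhere
\]
\end{proof}

Define the \emph{central cycle} by the refined Gysin pullback $\zeta=0^![\mc N]$ \cite[Chapter 6]{Fulton}. By Proposition \ref{equidim} it is a well-defined $D$-cycle on $\mc N_0$.

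\begin{Cor}\label{central}
Let $f:\mb{A}^1\to\mb{A}^b$ satisfy $f(0)=0$. Then $f^![\mc N]$ is a cycle with no component over $0$, and its specialization at $0$ is $\zeta$. In particular, the cycle of $Z_w$ is $\zeta\subset\bV_B\subset\bV$.
\end{Cor}
\begin{proof}
By Proposition \ref{equidim}, the fiber product has dimension at most $D+1$ and its fiber over $0$ has dimension at most $D$. The first claim follows from this and the functoriality $0^!f^!=0^!$ of Gysin maps.

By Lemma \ref{normal}, the family $\epsilon^w\cdot\ol{Gx'}$ is the pullback of $\mc N$ along a curve on which $\epsilon_k$ is a nonzero multiple of $\epsilon^{a_k-a_{k-1}}$, where $a_0=0$. This curve passes through the origin, and is otherwise contained in the torus, over which $\mc N$ is flat.
\end{proof}

\section{Formulas for $[X]$}\label{formulas}
\subsection{Bundles over the flag variety}
In cases (Sp) and (O), consider the variety of flags $U_1\subset\cdots\subset U_h$ of totally isotropic subspaces with $\dim U_a=a$. Put $U_0=0$. A chain $S_1\supseteq\cdots\supseteq S_h$ of subsets of $B$ defines a vector bundle on this variety. Its fiber consists of the $y\in\bV_B$ with $y_i\in U_a$, where $a$ is the number of sets containing $i$. Let $[S_\bullet]$ be the pushforward of the total space to $\bV_B$. Localization on the flag variety gives its class:
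\begin{equation}\label{collapse}
\prod_{i\in B}F_i(z_i)\cdot\Alt\Big(\frac1{\Pi_{S_1}(u)},\ldots,\frac1{\Pi_{S_h}(u)}\Big).
\end{equation}

In case (GL) we use two chains, $S_1\supseteq\cdots\supseteq S_c$ in $B_+$ and $S'_1\supseteq\cdots\supseteq S'_{c'}$ in $B_-$, with $c+c'=N$. They govern a flag of length $c$ in $V$ and a flag of length $c'$ in $V^\vee$ which annihilate each other. Such a pair of flags is the same as a complete flag in $V$. The class is given by \eqref{collapse} with the list of functions
\[
\frac1{\Pi_{S_1}(u)},\ldots,\frac1{\Pi_{S_c}(u)},\ \frac1{\Pi_{S'_{c'}}(-u)},\ldots,\frac1{\Pi_{S'_1}(-u)} .
\]

\subsection{The central cycle}
\begin{Prop}\label{cycle}
If $s\le0$, then $\zeta$ is the cycle of the complete intersection defined by the vanishing of the Gram matrix. If $s\ge0$, then $\zeta$ is given as follows.
\begin{itemize}
\item[(GL)] Start with the chains $I_{d_+},\ldots,I_{s+1}$ and $J_{d_-},\ldots,J_{s+1}$. For $l=s,\ldots,1$, append either $I_l$ to the first chain or $J_l$ to the second. Then $\zeta$ is the sum of the $2^s$ resulting cycles.
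\item[(Sp)] $\zeta=[I_d,\ldots,I_{s+1},\ I_s,I_{s-2},\ldots,I_2]$.
\item[(O)] Start with the chain $I_d,\ldots,I_{s+1}$. For the positive $l=s-1,s-3,\ldots$, append either $I_l$ or $J_l$, counting both choices even if $I_l=J_l$. Then $\zeta$ is $\kappa$ times the sum of the resulting cycles.
\end{itemize}
\end{Prop}
\begin{proof}
Let $s\le0$. By Lemma \ref{smooth}, both $\zeta$ and the scheme of isotropic tuples have multiplicity one along the independent isotropic tuples. By Proposition \ref{equidim}, the remaining isotropic tuples have dimension less than $D$. This proves the first statement.

An independent isotropic tuple determines the flag spanned by its tails. So for $s=0$, and for $s=-1$ in case (O), we get $\zeta=[I_d,\ldots,I_1]$, or the analogous pair of chains in case (GL). These are the base cases of an induction on $s$.

Let $s>0$ and write $C_1=\{i,j\}$. Let $\Sigma$ be the smooth variety of possible vectors $y_i,y_j$ in the standard family, so that $\epsilon_1=\langle y_i,y_j\rangle\ne0$ on $\Sigma$. The remaining vectors lie in the orthogonal complement $V'$ of this block. After dividing the pairing of $V'$ by $\epsilon_1$, they vary in the standard family $\mc N'$ for $V'$ and the blocks $C_2,\ldots,C_b$. For this family $s$ has dropped by $1$ in case (GL), and by $|C_1|$ otherwise.

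The bundle $V'$ with its pairing is \'etale-locally trivial on $\Sigma$. Hence over $\epsilon_1\neq0$, the family $\mc N$ is \'etale-locally $\Sigma\times\mc N'$. Apply Corollary \ref{central} to the first coordinate axis. It shows that $\zeta$ is the specialization at $\epsilon_1=0$ of the relative version over $\Sigma$ of the central cycle $\zeta'$ of $\mc N'$.

By induction $\zeta'$ is a sum of cycles given by chains. Consider one of them. An isotropic flag in $V'$ is the same as an isotropic flag in $V$ which is orthogonal to $y_i$ and $y_j$. So the relative version of this term is the pushforward of a variety $\mc Y^\circ$, which we can build by choosing the flag $U_\bullet$ in $V$ first. Let $U$ be its largest member and $Q=U^\perp/U$. In case (GL) there are two flags, and $Q=U_-^\perp/U_+$ as in the proof of Proposition \ref{equidim}. The vectors outside $C_1$ vary in the bundle given by the chain. The vectors $y_i,y_j$ are orthogonal to the flag, and the remaining conditions on them involve only their images $\bar y_i,\bar y_j$ in $Q$ (in $Q$ and $Q^\vee$ in case (GL)).

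Let $\mc Y$ be the closure of $\mc Y^\circ$ in the product of the flag variety and $\bV_B$. Specialization commutes with proper pushforward. So our term contributes to $\zeta$ the pushforward of the divisor of $\epsilon_1=\langle\bar y_i,\bar y_j\rangle$ on $\mc Y$, and this divisor can be computed in $Q$. The vectors of $C_1$ have arbitrary components in $U$, so every set of the old chain acquires $C_1$ (in case (GL), the element of $C_1$ of its own kind). In addition the following happens.
\begin{itemize}
\item \emph{Case (GL).} Here $Q$ is a line and $\epsilon_1=\bar y_i\bar y_j$. The component $\bar y_j=0$ appends $\{i\}$ to the first chain. The component $\bar y_i=0$ appends $\{j\}$ to the second.
\item \emph{Case (Sp).} Here $Q$ is a plane and $\epsilon_1=\det(\bar y_i,\bar y_j)$. The divisor is reduced, and is birationally parametrized by choosing a line of $Q$ containing both vectors. This appends $C_1$.
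\item \emph{Case (O), single block, $N$ odd.} Here $Q$ is a line and $\epsilon_1=\bar y_i^{\,2}$. Nothing is appended, and the multiplicity is $2$.
\item \emph{Case (O), single block, $N$ even.} Here $Q$ is a plane, and $\epsilon_1$ vanishes simply on its two isotropic lines. These are the two ways of completing the flag. This appends $C_1$ with multiplicity $1$.
\item \emph{Case (O), pair, $N$ even.} Here $Q$ is a plane, the vectors $\bar y_i$ and $\bar y_j$ lie on different isotropic lines, and $\epsilon_1$ is the product of their coordinates. This appends either $\{i\}$ or $\{j\}$.
\item \emph{Case (O), pair, $N$ odd.} Here $\dim Q=3$, and both vectors lie on the cone over a smooth conic. A tangent line meets the conic doubly, so $\epsilon_1$ vanishes to order two where the vectors are proportional, and on no other divisor. This appends $C_1$ with multiplicity $2$.
\end{itemize}
The formulas in cases (GL) and (Sp) follow at once. For (O) it remains to match the multiplicities.

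For a single block with $N$ odd, the factor $2$ is $\kappa$. For a single block with $N$ even, the factor $\kappa=2$ in $\zeta'$ accounts for the two choices $I_1=J_1$. For a pair with $N$ even, the two choices are $I_1$ and $J_1$. For a pair with $N$ odd and $s\ge3$, the new factor $2$ accounts for the two choices $I_2=J_2$. Finally, for a pair with $s=1$, the cycle $\zeta'$ is the base case $s=-1$. The appended set is then $I_2=I_{s+1}$, and the factor $2$ is $\kappa$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}
The subspace $\bV_B\subset\bV$ has class $\prod_{i\notin B}F_i(z_i)$. By Proposition \ref{localize} and Corollary \ref{central}, it suffices to show that $\zeta$ has class $\Phi_v\prod_{i\in B}F_i(z_i)$ in $\bV_B$. For $s\le0$ this holds because the equation $\langle y_i,y_j\rangle=0$ has class $z_i+z_j$.

Let $s>0$, and combine Proposition \ref{cycle} with \eqref{collapse}. The function $1/\Pi_{I_{d-a}}(u)$ is a monic polynomial of degree $a$ divided by $\Pi_B(u)$. Since $\Alt$ is multilinear and alternating, the initial part of the chain can be replaced by the list $u^a/\Pi_B(u)$. The same applies to both initial parts in case (GL). It remains to identify the other entries.

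In case (GL), the choice made for $l$ puts either $1/\Pi_{I_l}(u)$ immediately before, or $1/\Pi_{J_l}(-u)$ immediately after, the $l-1$ entries with smaller index. Moving the latter to the front and summing over the two choices gives the entry
\[
\frac1{\Pi_{I_l}(u)}+\frac{(-1)^{l-1}}{\Pi_{J_l}(-u)}=\Theta_l(u).
\]

In case (Sp), $l$ is even and $I_l=J_l$. Replacing an entry $f(u)$ by $f(-u)$ changes the sign of $\Alt$, so $1/\Pi_{I_l}(u)$ can be replaced by $\Theta_l/2$.

In case (O), summing over the two choices gives the entry $1/\Pi_{I_l}(u)+1/\Pi_{J_l}(u)$. Replacing an entry $f(u)$ by $(-1)^Nf(-u)$ does not change $\Alt$. Since $l\equiv N+1\pmod 2$, doing this to the second summand again gives $\Theta_l$. In each case we obtain Definition \ref{phidef}.\qed

\section{Application: $SO(V)$ and lines in $\mb{P}^3$}\label{lines}
Work in case (O) and suppose that $X^+\ne X$. Then $N$ is even, because $-1\in O(V)$ acts on $\bV$ as an element of $T$. Moreover no reflection fixes $x$, so the orthogonal complement of the span of $x$ is totally isotropic. This means that $\rk\beta=s$.

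A vertex $v$ therefore determines all the blocks, in order. It also determines the normal form $x'$, since the procedure of Lemma \ref{normal} depends only on $B$ and the blocks. If all blocks are pairs, the vectors $x_i'$ with $i\in R\cup\{i_1,\ldots,i_b\}$ span a maximal isotropic subspace $L_v$. Recall that such subspaces form two families. Call the family of $L_v$ \emph{positive}.

\begin{Def}\label{plusdef}
If some block at $v$ is single, set $\Phi^+_v=\Phi_v/2$. Otherwise set
\[
\Phi_v^+=\Alt^+\Big(\tfrac{1}{\Pi_{B}(u)},\ldots,\tfrac{u^{N-d-1}}{\Pi_{B}(u)},\ \Theta_{s-1},\Theta_{s-3},\ldots,\Theta_1\Big).
\]
Here $\Alt^+$ is the part of the sum defining $\Alt$ over those $\omega$ for which the weight spaces of $\omega t_1,\ldots,\omega t_h$ span a positive subspace.
\end{Def}

\begin{proof}[Proof of Theorem \ref{so}]
The set $SO(V)Tx$ is open and closed in $GTx$, and meets each fiber of $\gamma$ over $\ol T$ in one $SO(V)$-orbit. So the proof of Proposition \ref{localize} applies to $X^+$. We must find the limit of $\epsilon^w\cdot\ol{SO(V)x'}$.

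Suppose that $\{i\}$ is a single block. The reflection in $x_i'$ acts on $x'$ as an element of $T$. So the two components of $\ol{Gx'}$ are $T$-translates of each other, and so are their limits. These limits sum to $\zeta$, whose components are $T$-stable. Hence each limit is $\zeta/2$.

Suppose that all blocks are pairs. Replace $\mc N$ by the closure of the part of the standard family where the $y_i$ with $i\in R\cup\{i_1,\ldots,i_b\}$ span a positive subspace. Proposition \ref{equidim} and Corollary \ref{central} still apply.

We repeat the induction of Proposition \ref{cycle}, giving a maximal isotropic subspace $U\subset V'$ the sign of $U+Ky_{i_1}$. The subspaces $U+Ky_{i_1}$ and $U+Ky_{j_1}$ meet in codimension one, so they have opposite signs. Thus appending $\{i_1\}$ preserves the sign of the flag, and appending $\{j_1\}$ reverses it. The central cycle is therefore the sum over the same chains as before, with each bundle restricted to one component of the flag variety. It is the positive component exactly when an even number of the $J_l$ were chosen.

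Changing the component has the same effect on \eqref{collapse} as replacing one entry $f(u)$ by $f(-u)$. Do this for each chosen $J_l$. For odd $l$ we have $1/\Pi_{I_l}(u)+1/\Pi_{J_l}(-u)=\Theta_l$, so the sum is $\Phi_v^+$.

For lines in $\mb{P}^3$, take $V=\bigwedge^2K^4$ with the Pl\"ucker quadric. The group $SL_4$ surjects onto $SO(V)$, so its orbit closures in $\mb{G}(1,3)^n\subset\mb{P}(V)^n$ are $SO(V)$-orbit closures. The varieties $\mb{G}(1,3)^n$ and $\mb{P}(V)^n$ have the same torus-fixed points. At each of them, the class in $\mb{G}(1,3)^n$ restricts to the restriction of $[X^+]$ divided by the nonzero restriction of $\prod_i2H_i$. These restrictions determine the class.
\end{proof}

\section{Other subspaces, and $K$-theory}\label{beyond}
\begin{proof}[Proof of Theorem \ref{range}]
Let $p_i=Kx_i$ for $i\in E_+$ and $q_j=\ker x_j$ for $j\in E_-$. The matroid is determined by the dimensions of the sums of the $p_i$ and of the intersections of the $q_j$. The submatrix of $\beta$ with rows $I$ and columns $J$ has rank
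\[
\dim\sum_{i\in I}p_i-\dim\Big(\sum_{i\in I}p_i\cap\bigcap_{j\in J}q_j\Big).
\]
So the first statement follows from Theorem \ref{main}.

For the second, begin with $N=4$ and $k=2$. Fix distinct $\alpha_1,\alpha_2\in K\setminus\{0,1\}$. Let $x(b,c)$ consist of the two summands of $K^2\oplus K^2$ and the graphs of
\[
\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad\begin{pmatrix}\alpha_1&0\\0&\alpha_2\end{pmatrix},\qquad\begin{pmatrix}\alpha_2&b\\c&\alpha_1\end{pmatrix}.
\]
If $bc$ is zero or general, these five subspaces are pairwise complementary. Sums and intersections then produce only $0$ and the whole space.

An automorphism preserving the first four subspaces has the form $g\oplus g$ with $g$ diagonal, and it replaces $(b,c)$ by $(\lambda b,\lambda^{-1}c)$. Hence the orbits of $x(b,c)$ with $(b,c)\ne(0,0)$ all have dimension $15$. The orbits of $x(1,0)$ and $x(0,1)$ are distinct, while $x(1,\epsilon)$ and $x(\epsilon,1)$ lie in one orbit for $\epsilon\neq0$.

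The flat limit of the orbit closures of $x(1,\epsilon)$ thus contains the orbit closures of both $x(1,0)$ and $x(0,1)$. For general $\epsilon$, the classes for $x(1,\epsilon)$ and $x(1,0)$ therefore differ by a nonzero effective cycle. Such a cycle has positive degree.

For general $k$ and $N$, write $V=K^4\oplus K^{k-2}\oplus K^{N-k-2}$ and add $K^{k-2}$ to each subspace. Taking the intersection and the sum of the five subspaces maps the new orbit onto a two-step flag variety, with the old orbit as fiber. So the same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ktheory}]
Write $V=K^4\oplus V_1\oplus V_2$ with $\dim V_1=\dim V_2=2$, and let $f_1,\ldots,f_4$ be a basis of $K^4$. Choose pairwise independent vectors $a_1,\ldots,a_4\in V_1$ and pairwise independent covectors $b_1,\ldots,b_4\in V_2^\vee$. Let $x$ consist of the four groups
\[
f_k,\quad f_k+a_k,\quad f_k^\vee,\quad f_k^\vee+b_k\qquad(1\le k\le4).
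\]
The Gram matrix is block diagonal, with four $2\times2$ blocks of ones. Neither it nor the matroid depends on the choices.

Let $c\gg0$. The $K$-theory class of the orbit closure determines the representation on sections of $\mc O(c,\ldots,c)$. The dual of this representation is the submodule $\mc R\subset\bigotimes_{i\in E}\operatorname{Sym}^cV_i$ generated by $\bigotimes x_i^c$. By complete reducibility, $\operatorname{Hom}_G(\mc R,\operatorname{End}V)$ is isomorphic to the space of values at $x$ of the equivariant polynomial maps $\bV\to\operatorname{End}V$ of multidegree $(c,\ldots,c)$.

By the first fundamental theorem for $GL(V)$ \cite{Weyl}, these maps are spanned by products of pairings multiplied either by the identity or by some $x_i\otimes x_j$ with $i\in E_+$ and $j\in E_-$. A product of pairings which is nonzero at $x$ has the same degree in the vectors and in the covectors of each group. So $x_i\otimes x_j$ occurs exactly when $i$ and $j$ are in the same group. The space of values is therefore spanned by the identity and the tensors
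\[
f_k\otimes f_k^\vee,\qquad f_k\otimes b_k,\qquad a_k\otimes f_k^\vee,\qquad a_k\otimes b_k\qquad(1\le k\le4).
\]
Its dimension is $13+\dim\operatorname{span}(a_k\otimes b_k)$. This is $16$ if the quadruples $(a_k)$ and $(b_k)$ have the same cross-ratio, and $17$ otherwise.
\end{proof}

\end{document}
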